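\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ovl}{\overline{\lambda}}
\newcommand{\Mb}{\overline{\mathrm{M}}}
\newcommand{\mnb}{\overline{\mathrm{M}}_{0,n}}
\newcommand{\mn}{\mathrm{M}_{0,n}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\title[A recursion for Chern classes of conformal blocks]{A recursion for the Chern classes of conformal blocks in genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

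\begin{abstract}
We give a short proof of Fakhruddin's formula for the Chern classes of the bundles of conformal blocks on $\mnb$, for all simple Lie algebras, levels and weights. The residues of the KZ connection are read off from global sections, and the two sides of the formula are shown to satisfy the same recursion. The genus zero case of the Chern character formula of Marian, Oprea, Pandharipande, Pixton and Zvonkine follows.
\end{abstract}

\maketitle

\section{Introduction}

Given a simple Lie algebra $\g$, a level $\ell$ and $n$ dominant weights of that level, Tsuchiya, Ueno and Yamada \cite{TUY} construct a vector bundle $\V$ of conformal blocks on the moduli space $\mnb$ of stable pointed rational curves. Fakhruddin \cite[Theorem 3.2]{F} expressed all its Chern classes in terms of boundary divisors and explicit endomorphisms of $\V$ along them, the residues of the KZ connection. Our aim is to prove this theorem by simpler means.

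We know of two earlier proofs; see the surveys \cite{BF,D}. In \cite{F} each residue is first found in coordinates adapted to the smoothing of a node, using the behaviour of the connection under sewing \cite[\S 4]{L}. It is carried back to global coordinates by a change of parameter formula, whose proof involves bidifferentials and Schwarzian derivatives, and this is done separately for four types of divisor. The Chern classes then come from a theorem of Esnault and Verdier \cite[Appendix B]{EV} (see also Ohtsuki \cite{O}). Marian, Oprea, Pandharipande, Pixton and Zvonkine \cite{MOPPZ} compute the Chern character in every genus. They use Teleman's classification of semisimple cohomological field theories, and even for the genus zero formula they need the projective flatness and slope of the bundles, and the stable cohomology of the moduli spaces, in large genus.

The proof given here, of Theorem \ref{thm:main} below, uses none of these tools. From the theory of conformal blocks we take only what is needed to state the theorem: the existence of the vector bundles and their factorisation. The argument has three steps:
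\begin{itemize}
\item The bundle $\V$ is generated by global sections on which the connection is given by the KZ equation. That equation visibly has logarithmic poles, and its residues are Casimir operators. One computation treats all boundary divisors.
\item A single application of the identity $\bar\partial(dt/t)=2\pi\sqrt{-1}\,\delta_0$ expresses $\ch_p(\V)$ through $\ch_{p-1}$ of the summands of $\V$ on the boundary.
\item The other side of the formula obeys the same recursion, because the normal bundle of a boundary divisor has class $-\psi'-\psi''$.
\end{itemize}

Several ingredients are not ours. The idea of using the KZ residues is Fakhruddin's, as is the observation that $\V$ is globally generated over the boundary \cite[Lemma 2.5]{F}. The derivation of the KZ equation is the classical one \cite{KZ}, \cite[\S 3]{L}, and its residues on the constant bundle are well known \cite[\S 6.5]{BK}. The second step is a form of the relation between residues and the Atiyah class, from which \cite[Appendix B]{EV} also starts. That factorisation should govern the Chern character is the theme of \cite{MOPPZ}. Our contribution is to combine these so that global generation replaces the local analysis of the connection, and an induction replaces the theorems of Esnault--Verdier and Teleman. All three steps are proved in full.

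In \S\ref{sec:cb} we describe the global sections of $\V$ and differentiate them. In \S\ref{sec:chern} we compute the residues, establish the recursion and deduce the formula.

\subsection{Notation}\label{sec:not}
The theorem holds for split $\g$ over any field of characteristic zero. Everything in it is defined over $\Q$, and extension of scalars is injective on rational Chow groups, so we may and do work over $\C$.

The invariant form on $\g$ is scaled so that the highest root $\theta$ has $(\theta|\theta)=2$, and $\{X_a\}$ is an orthonormal basis. Fix an integer $\ell\ge0$ and put $\kappa=\ell+h^\vee$, where $h^\vee$ is the dual Coxeter number. Let $P_\ell$ be the set of dominant weights $\mu$ with $(\mu|\theta)\le\ell$. We write $V_\mu$ for the irreducible module of highest weight $\mu$, $V_{\mu^*}$ for its dual, and $c(\mu)$ for the eigenvalue of $\sum_aX_a^2$ on $V_\mu$. Put
\[
w(\mu)=w(\mu^*)=c(\mu)/2\kappa .
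\]
Throughout, $n\ge3$, $[n]=\{1,\dots,n\}$, $\ovl=(\lambda_1,\dots,\lambda_n)\in P_\ell^n$ and $w_i=w(\lambda_i)$. A superscript $(i)$ denotes action on the $i$th factor of a tensor product. The Newton class $N_p=p!\ch_p$ of a vector bundle is the sum of the $p$th powers of its Chern roots.

The boundary divisors of $\mnb$ correspond to partitions $[n]=S\sqcup S^c$ into parts of size at least $2$. We index them by the part $S$ \emph{not containing $n$}, and write
\[
\iota_S\colon B_S=\Mb_{0,S\cup\{\bullet\}}\times\Mb_{0,S^c\cup\{\bullet\}}\hookrightarrow\mnb .
\]
Objects on the two factors are marked $'$ and $''$, and $\psi_i$ is the cotangent class at the $i$th point. We use the following standard facts \cite{K}, \cite[\S 3]{AC}.
\begin{enumerate}
\item[(M1)] The boundary has simple normal crossings, and nonempty intersections of its components are connected. The other $B_T$ which meet $B_S$ cut out on it the pullbacks of the boundary divisors of the two factors, each once.
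\item[(M2)] $\iota_S^*[B_S]=-\psi'_\bullet-\psi''_\bullet$, and $\iota_S^*\psi_i$ is $\psi_i'$ or $\psi_i''$ according as $i\in S$ or not.
\item[(M3)] For distinct $i,j,k$, the class $\psi_i$ is the sum of the boundary divisors separating $i$ from both $j$ and $k$.
\item[(M4)] The cycle class map $\mathrm{CH}^*(\mnb)\to H^*(\mnb,\mathbb{Z})$ is an isomorphism.
\end{enumerate}

\section{Conformal blocks}\label{sec:cb}

\subsection{Construction}
For this subsection see \cite{TUY}, and \cite{T,S,L} for the coordinate-free form. Let $\hat\g=\g\otimes\C((\xi))\oplus\C\mathrm{c}$ be the affine Lie algebra, and write $X(m)=X\otimes\xi^m$. For $\mu\in P_\ell$ let $\cH_\mu$ be the irreducible $\hat\g$-module of level $\ell$ and highest weight $\mu$. It is generated by its subspace $V_\mu$, which the $X(m)$ with $m>0$ annihilate. Put
\[
V=V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n}\ \subset\ \cH=\cH_{\lambda_1}\otimes\dots\otimes\cH_{\lambda_n}.
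\]

Let $C$ be a stable $n$-pointed curve of genus $0$, with a local parameter at each marked point, and let $C^\circ$ be the complement of these points. If some component of $C$ has no marked point, we first add auxiliary points of weight $0$ to make $C^\circ$ affine; this does not change $V$. The Lie algebra $\g(C^\circ)=\g\otimes\cO(C^\circ)$ acts on $\cH$ by Laurent expansion. The quotients $\cH/\g(C^\circ)\cH$ are the fibres of a vector bundle $\V=\V_{\ovl}$ on $\mnb$, whose sections are given by the same construction in families. Different choices of parameters and auxiliary points are related by isomorphisms which are the identity on $V$. Hence the inclusion $V\subset\cH$ gives a map of vector bundles
\[
q\colon V\otimes\cO_{\mnb}\longrightarrow\V .
\]

\subsection{Basic properties}
We quote the factorisation theorem \cite{TUY}, \cite[Proposition 4.1]{L}, \cite[2.4.2]{S}. Let $e_\mu$ span the invariants in $V_\mu\otimes V_{\mu^*}\subset\cH_\mu\otimes\cH_{\mu^*}$.

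\begin{prop}[Factorisation]\label{prop:fact}
The map $h'\otimes h''\mapsto(h'\otimes e_\mu\otimes h'')_\mu$, where $h'$ and $h''$ collect the factors of $\cH$ belonging to the two sides of the node, induces an isomorphism
\[
\V|_{B_S}\cong\bigoplus_{\mu\in P_\ell}\V_{S,\mu},\qquad
\V_{S,\mu}=\V_{((\lambda_i)_{i\in S},\,\mu)}\boxtimes\V_{(\mu^*,\,(\lambda_i)_{i\notin S})}.
\]
\end{prop}

Let $W_S$ be the endomorphism of $\V|_{B_S}$ which is $w(\mu)$ on $\V_{S,\mu}$. For $i\ne j$ and $I\subset[n]$ define operators on $V$ by
\[
\Omega_{ij}=\frac1\kappa\sum_aX_a^{(i)}X_a^{(j)},\qquad
K_I=\frac1{2\kappa}\sum_a(X_a^I)^2,\quad\text{where } X_a^I=\sum_{i\in I}X_a^{(i)}.
\]
Expanding the square gives
\begin{equation}\label{eq:cas}
\sum_{i<j,\ i,j\in I}\Omega_{ij}=K_I-\sum_{i\in I}w_i .
\end{equation}

\begin{lem}\label{lem:q}\mbox{}
\begin{enumerate}
\item The map $q$ is surjective.
\item $qK_I=qK_{I^c}$ for every $I\subset[n]$.
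\item Over $B_S$ we have $qK_S=W_Sq$.
\item Let $T\neq S$. Over $B_S\cap B_T$ the endomorphism $W_T$ preserves each $\V_{S,\mu}$. It acts there as $W'\otimes1$ or $1\otimes W''$, where $W'$ or $W''$ belongs to the boundary divisor of a factor of $B_S$ cut out by $B_T$. In particular $W_S$ and $W_T$ commute.
\end{enumerate}
\end{lem}

\begin{proof}
We work in the fibre at a curve $C$.

(1) Since $H^1(C,\cO_C)=0$, any polar parts at the marked points are those of a function on $C^\circ$. The image of $\bigoplus_i\hat\g$ in $\operatorname{End}\cH$ is therefore the sum of the images of $\g(C^\circ)$ and of $\bigoplus_i(\g[[\xi]]\oplus\C\mathrm c)$. The latter subalgebra preserves $V$, and $V$ generates $\cH$. By the Poincar\'e--Birkhoff--Witt theorem, $\cH=U(\g(C^\circ))V=V+\g(C^\circ)\cH$.

(2) We have $2\kappa(K_I-K_{I^c})=\sum_aX_a^{[n]}(X_a^I-X_a^{I^c})$, and $qX_a^{[n]}=0$ because $\cO(C^\circ)$ contains the constants.

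(3) The $\mu$-component of $q(v'\otimes v'')$ is
\begin{equation}\label{eq:comp}
(q'\otimes q'')(v'\otimes e_\mu\otimes v'').
\end{equation}
By (2) on the first factor, $q'K_S=q'K_{\{\bullet\}}=w(\mu)q'$. So replacing $v'$ by $K_Sv'$ multiplies \eqref{eq:comp} by $w(\mu)$.

(4) One of $T$ and $T^c$, call it $I$, is a proper subset of $S$ or of $S^c$; say of $S$, the other case being symmetric. By (2) and (3), $qK_I=W_Tq$ and $q'K_I=W'q'$. Replacing $v'$ by $K_Iv'$ in \eqref{eq:comp} shows that $W_T$ and $\bigoplus_\mu W'\otimes1$ agree on the image of $q$, which is everything by (1).
\end{proof}

\subsection{The KZ connection}
Over $\mn$ we place the marked points on the $x$-line at
\[
(z_1,\dots,z_n)=(z_1,\dots,z_{n-3},0,1,\infty),
\]
with local parameters $x-z_j$ for $j<n$ and $1/x$ at $z_n$. These are the choices of \cite[\S 3.1]{F}. Let $A$ be the coordinate ring of $\mn$ and let $F=A[x,(x-z_1)^{-1},\dots,(x-z_{n-1})^{-1}]$. The sections of $\V$ over $\mn$ are the coinvariants of $\g\otimes F$ in $\cH\otimes A$.

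We need one Sugawara operator on the $\cH_\mu$, with its standard commutation rule \cite[\S 12.8]{Kac}:
\[
L=L_{-1}=\frac1\kappa\sum_a\sum_{m\ge0}X_a(-1-m)X_a(m),\qquad
[L,X\otimes f]=-X\otimes\frac{df}{d\xi}.
\]
For $i\le n-3$ let $\partial_i=\partial/\partial z_i$.

\begin{lem}\label{lem:kz}
The operators $\nabla_i=\partial_i+L^{(i)}$ on $\cH\otimes A$ induce a connection $\nabla$ on $\V|_{\mn}$, the KZ connection. For $v\in V$,
\begin{equation}\label{eq:kz}
\nabla q(v)=\sum_{i<j<n}q(\Omega_{ij}v)\,d\log(z_i-z_j).
\end{equation}
\end{lem}

\begin{proof}
Let $f_j\in A((\xi))$ be the expansion of $f\in F$ at $z_j$. By the chain rule $\partial_i(f_j)=(\partial_if)_j+\delta_{ij}\,df_i/d\xi$. Hence $[\nabla_i,X\otimes f]=X\otimes\partial_if$, and $\nabla_i$ descends to the coinvariants.

For $v\in V$ we have $\nabla_iv=\kappa^{-1}\sum_aX_a(-1)^{(i)}X_a^{(i)}v$. Applying $X_a\otimes(x-z_i)^{-1}$ to $X_a^{(i)}v$ shows that
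\[
X_a(-1)^{(i)}X_a^{(i)}v+\sum_{j\ne i,n}\frac{X_a^{(j)}X_a^{(i)}v}{z_j-z_i}
\]
vanishes in the coinvariants. Thus $\nabla_iq(v)=\sum_{j\ne i,n}q(\Omega_{ij}v)/(z_i-z_j)$, which is \eqref{eq:kz}.
\end{proof}

\section{The Chern classes}\label{sec:chern}

\subsection{The residues}
Put $\epsilon_S=1$ if $S$ contains both $n-2$ and $n-1$, and $\epsilon_S=0$ otherwise.

\begin{prop}\label{prop:res}
The KZ connection on $\V$ has logarithmic poles along the boundary of $\mnb$. Its residue along $B_S$ is
\begin{equation}\label{eq:res}
\Gamma_S=W_S-\sum_{i\in S}w_i-\epsilon_S\Bigl(w_n-\sum_{i<n}w_i\Bigr).
\end{equation}
\end{prop}

\begin{proof}
The sections $q(v)$ generate $\V$ on all of $\mnb$, and the $z_i-z_j$ are units on $\mn$. So \eqref{eq:kz} shows that $\nabla$ is logarithmic, and that over $B_S$
\[
\Gamma_S\,q=\sum_{i<j<n}\ord_{B_S}(z_i-z_j)\,q\,\Omega_{ij}.
\]
To find these orders, take general constants $u_i$ and consider the points $y_i=tu_i$ for $i\in S$, $y_i=u_i$ for $i\in[n-1]\setminus S$, and $y_n=\infty$ on the $y$-line, with $t$ in a small disc. Blowing up $y=t=0$ gives a stable family with smooth total space. It therefore defines an arc transverse to $B_S$, at a point on no other boundary divisor. Along this arc $z_i-z_j=(y_i-y_j)/(y_{n-1}-y_{n-2})$. This has order $1-\epsilon_S$ in $t$ if $i,j\in S$, and order $-\epsilon_S$ otherwise. By \eqref{eq:cas},
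\[
\Gamma_S\,q=q\Bigl(K_S-\sum_{i\in S}w_i\Bigr)-\epsilon_S\,q\Bigl(K_{[n-1]}-\sum_{i<n}w_i\Bigr).
\]
By Lemma \ref{lem:q}, $qK_S=W_Sq$, $qK_{[n-1]}=qK_{\{n\}}=w_nq$, and $q$ is surjective.
\end{proof}

Thus $\Gamma_S$ acts on $\V_{S,\mu}$ by the scalar $\gamma_{S,\mu}$ given by
\begin{equation}\label{eq:gamma}
2(\ell+h^\vee)\,\gamma_{S,\mu}=
\begin{cases}
c(\mu)-\sum_{i\in S}c(\lambda_i)&\text{if }\epsilon_S=0,\\[3pt]
c(\mu)-c(\lambda_n)+\sum_{i\in[n-1]\setminus S}c(\lambda_i)&\text{if }\epsilon_S=1.
\end{cases}
\end{equation}
The first line comprises formulae (3.1), (3.2) and (3.4) of \cite{F}, and the second is formula (3.3) there.

The scalar terms in \eqref{eq:res} depend on the choice of $0,1,\infty$, but the divisor class they define does not. Indeed, (M3) gives $\sum_S\epsilon_S[B_S]=\psi_n$. For $i<n$ it also gives $\sum_{S\ni i}[B_S]=\psi_i+\psi_n$, on sorting the $S$ by whether they contain a fixed third index. Hence
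\begin{equation}\label{eq:psi}
\sum_S(W_S-\Gamma_S)[B_S]=\sum_{i<n}w_i(\psi_i+\psi_n)+\Bigl(w_n-\sum_{i<n}w_i\Bigr)\psi_n=\sum_{i=1}^nw_i\psi_i .
\end{equation}

\subsection{The recursion}

\begin{prop}\label{prop:rec}
For $p\ge1$ we have, in $\mathrm{CH}^p(\mnb)_\Q$,
\[
N_p(\V)=-\sum_{S,\mu}\gamma_{S,\mu}\,\iota_{S*}N_{p-1}(\V_{S,\mu}).
\]
\end{prop}

\begin{proof}
Let $\nabla^0$ be the Chern connection of a hermitian metric on $\V$, and let $R$ be $\sqrt{-1}/2\pi$ times its curvature, so that $\Tr R^p$ represents $N_p(\V)$. In a local holomorphic frame, with $t_S$ a local equation of $B_S$,
\[
\nabla=d+a+\sum_SG_S\frac{dt_S}{t_S},\qquad\nabla^0=d+b .
\]
Here $a$ and $G_S$ are holomorphic, $G_S|_{B_S}=\Gamma_S$, and $b$ is a smooth $(1,0)$-form with $\bar\partial b=-2\pi\sqrt{-1}\,R$. The difference $\nabla-\nabla^0$ is a global, locally integrable $(1,0)$-form with values in $\operatorname{End}\V$. Since $\bar\partial(dt_S/t_S)$ is $2\pi\sqrt{-1}$ times the current $\delta_S$ of integration over $B_S$, we get
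\[
\frac1{2\pi\sqrt{-1}}\,\bar\partial(\nabla-\nabla^0)=R+\sum_S\Gamma_S\,\delta_S .
\]
Multiply by the smooth $\bar\partial$-closed form $R^{p-1}$ and take the trace. This shows that the current
\[
\Tr R^p+\sum_S\iota_{S*}\Tr\bigl(\Gamma_S\,(\iota_S^*R)^{p-1}\bigr)
\]
is $\bar\partial$-exact.

A change of metric on $\V|_{B_S}$ alters $\iota_S^*R$ by $\bar\partial$ of a smooth endomorphism-valued form. As $\Gamma_S$ is holomorphic, the Dolbeault class of $\Tr(\Gamma_S(\iota_S^*R)^{p-1})$ is unchanged. Using a metric for which the $\V_{S,\mu}$ are orthogonal, we see that this class is $\sum_\mu\gamma_{S,\mu}N_{p-1}(\V_{S,\mu})$. This proves the identity in $H^{p,p}(\mnb)$. By the Hodge decomposition and (M4) it holds in the rational Chow group.
\end{proof}

\subsection{The formula}
Given endomorphisms $\Phi_j$ of $\V|_{B_{S_j}}$, where the $S_j$ need not be distinct, put
\[
\Tr\bigl(\Phi_1[B_{S_1}]\cdots\Phi_p[B_{S_p}]\bigr)=\Tr(\Phi_1\circ\dots\circ\Phi_p)\,[B_{S_1}]\cdots[B_{S_p}].
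\]
The trace on the right is a regular function on the connected projective variety $\bigcap_jB_{S_j}$, so it is a constant and may be computed at any point. If the intersection is empty the term is zero, and for $p=0$ it is the rank of $\V$. We extend this notation multilinearly, and also allow ordinary divisor classes as factors, which are taken outside the trace. When $\Phi_j$ is a scalar, the two ways of reading $\Phi_j[B_{S_j}]$ give the same result.

\begin{thm}[Fakhruddin]\label{thm:main}
Let $\g$, $\ell$ and $\ovl\in P_\ell^n$ be arbitrary. Number the boundary divisors of $\mnb$ as $B_1,\dots,B_s$, and let $\Gamma_1,\dots,\Gamma_s$ be the residues of the KZ connection, given by \eqref{eq:gamma}. For every $p\ge0$ we have, in $\mathrm{CH}^p(\mnb)_\Q$,
\[
N_p(\V_{\ovl})=(-1)^p\sum_{\alpha_1+\dots+\alpha_s=p}\binom p\alpha
\Tr(\Gamma_1^{\alpha_1}\circ\dots\circ\Gamma_s^{\alpha_s})\,[B_1]^{\alpha_1}\cdots[B_s]^{\alpha_s}.
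\]
\end{thm}

\begin{proof}
The residues commute on intersections by Lemma \ref{lem:q}(4), and they have rational eigenvalues. So the right hand side is a rational class, equal to $\Tr\Theta^p$, where by \eqref{eq:psi}
\begin{equation}\label{eq:theta}
\Theta:=-\sum_S\Gamma_S[B_S]=\sum_{i=1}^nw_i\psi_i-\sum_SW_S[B_S].
\end{equation}
The last expression does not depend on the ordering of the marked points. We prove $N_p(\V)=\Tr\Theta^p$ by induction on $p$, for all $n$ and $\ovl$ at once. For $p=0$ both sides are the rank.

Let $p\ge1$. Use the first expression in \eqref{eq:theta} for one factor of $\Theta^p$, and the second for the others. In a term containing $\Gamma_S[B_S]$ the trace is computed at a point of $B_S$, where it is a sum of traces over the $\V_{S,\mu}$ by Lemma \ref{lem:q}(4). The projection formula then gives
\begin{equation}\label{eq:rec2}
\Tr\Theta^p=-\sum_{S,\mu}\gamma_{S,\mu}\,\iota_{S*}\Tr\Theta_{S,\mu}^{p-1},
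\end{equation}
where the traces on the right are formed in the same way for the bundle $\V_{S,\mu}$ on $B_S$, and
\[
\Theta_{S,\mu}=\sum_iw_i\,\iota_S^*\psi_i-w(\mu)\,\iota_S^*[B_S]-\sum_{T\ne S}W_T|_{\V_{S,\mu}}\,[B_T\cap B_S].
\]
Write $\V_{S,\mu}=\V'\boxtimes\V''$, and let $\Theta'$, $\Theta''$ be the expressions \eqref{eq:theta} for $\V'$, $\V''$. By (M2),
\[
-w(\mu)\,\iota_S^*[B_S]=w(\mu)\psi'_\bullet+w(\mu^*)\psi''_\bullet ,
\]
so the first two terms of $\Theta_{S,\mu}$ are exactly the $\psi$ terms of $\Theta'$ and $\Theta''$. By (M1) and Lemma \ref{lem:q}(4), the last sum consists exactly of their boundary terms. Thus $\Theta_{S,\mu}=\Theta'\otimes1+1\otimes\Theta''$. By the induction hypothesis,
\[
\Tr\Theta_{S,\mu}^{p-1}=\sum_j\binom{p-1}jN_j(\V')\times N_{p-1-j}(\V'')=N_{p-1}(\V_{S,\mu}).
\]
Comparing \eqref{eq:rec2} with Proposition \ref{prop:rec} gives $\Tr\Theta^p=N_p(\V)$.
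\end{proof}

The traces can be written in terms of ranks. A set $\mathcal T$ of indices $S$ with $\bigcap_{S\in\mathcal T}B_S\ne\emptyset$ is the set of edges of a stable tree with $n$ legs; we allow $\mathcal T=\emptyset$. Given $\overline\mu\in P_\ell^{\mathcal T}$, label the $i$th leg by $\lambda_i$, the half of the edge $S$ on the side of $S$ by $\mu_S$, and its other half by $\mu_S^*$. Let $r(\mathcal T,\overline\mu)$ be the product over the vertices of the ranks of the conformal blocks with the adjacent labels.

\begin{cor}\label{cor:ch}
In $\mathrm{CH}^*(\mnb)_\Q$,
\[
\ch\V_{\ovl}=\exp\Bigl(\sum_iw_i\psi_i\Bigr)\sum_{\mathcal T,\,\overline\mu}r(\mathcal T,\overline\mu)\prod_{S\in\mathcal T}\bigl(e^{-w(\mu_S)[B_S]}-1\bigr).
\]
\end{cor}

\begin{proof}
By the theorem and \eqref{eq:theta},
\[
\ch\V=\Tr e^\Theta=\exp\Bigl(\sum_iw_i\psi_i\Bigr)\sum_{\mathcal T}\Tr\prod_{S\in\mathcal T}\bigl(e^{-W_S[B_S]}-1\bigr).
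\]
By repeated use of Proposition \ref{prop:fact} and Lemma \ref{lem:q}(4), the restriction of $\V$ to $\bigcap_{S\in\mathcal T}B_S$ is a direct sum of bundles indexed by $\overline\mu$, of rank $r(\mathcal T,\overline\mu)$, on which $W_S$ acts as $w(\mu_S)$.
\end{proof}

\begin{rems}\mbox{}
\begin{enumerate}
\item If the self-intersections are rewritten by (M2), Corollary \ref{cor:ch} becomes the genus zero case of \cite[Theorem 1]{MOPPZ}, which is stated for the dual bundle. Its degree one part is Fakhruddin's formula for $c_1$ in the form given by Mukhopadhyay \cite{M}.
\item The flatness of the KZ connection was not used. Genus zero, on the other hand, is essential for Lemma \ref{lem:q}(1), so the argument does not recover the higher genus results of \cite{MOPPZ}.
\end{enumerate}
\end{rems}

\end{document}
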